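\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\define}[1]{\textit{\textbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\nsl}{\mathrm{SL}(n)}
\newcommand{\sk}{\mathcal{S}}
\newcommand{\ann}{\mathfrak{A}}
\newcommand{\surf}{\mathfrak{S}}
\newcommand{\man}{\mathfrak{M}}
\newcommand{\intt}{\mathfrak{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
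\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\aH}{\widehat{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{\langle #1\rangle}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sym}{\mathrm{Sym}}

\title[The skein algebra of the annulus for all $q$]{The SL(N) skein algebra of the twice punctured sphere for all $q$, and web bases for punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine Sikora's $\nsl$ skein algebra of the twice punctured sphere over every commutative ring and for every value of $q$, in terms of Hall--Littlewood polynomials. It is a polynomial algebra if the quantum factorial $[\lfloor n/2\rfloor]!$ is invertible, and otherwise it is not finitely generated. Over a field, the same condition governs all ideally triangulated punctured surfaces with non-trivial fundamental group. When it holds, we construct a basis of crossingless webs and prove that the quantum trace map and the splitting map are injective on the skein algebra. When it fails, the skein algebra has non-zero nilpotent elements. This gives counterexamples, for every $n\geq4$, to conjectures of L\^e--Sikora and L\^e--Yu.
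\end{abstract}

\maketitle

Functions on the $\nsl$ character variety of a surface $\surf$ are polynomials in traces of loops. Sikora's skein algebra $\sk(\surf)$ \cite{Si} deforms this ring of functions. Loops are replaced by links and $n$-valent webs in the thickened surface, and trace identities are replaced by local relations among Reshetikhin--Turaev invariants, depending on a parameter $q$. The first interesting surface is the annulus $\ann$, or twice punctured sphere, whose skeins give the cabling operations on knots. Its character variety is an affine space, with the coefficients of the characteristic polynomial as coordinates, so one expects $\sk(\ann)$ to be a polynomial algebra.

For the skein algebra built from the trivalent webs of Cautis--Kamnitzer--Morrison \cite{CKM}, this expectation was confirmed for all $q$ by Queffelec--Rose \cite{QR}. Poudel \cite{Po} identified the two skein theories when the quantum factorial $[n]!$ is invertible. For Sikora's algebra, which is the one underlying stated skein theory and the quantum trace map, the widest range known to us for general $n$ is the following.

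\begin{theorem*}[Cremaschi--Douglas \cite{CD}]
Over $\C$, if $[n-1]!\neq0$, then $\sk(\ann)$ is a polynomial algebra in $n-1$ variables.
\end{theorem*}

The remaining roots of unity are left open in \cite{CD}, where it is noted that no restriction is needed for $n=2,3$. We compute the algebra with no hypothesis on $q$ or on the coefficients. Let $R$ be a non-zero commutative ring with a chosen unit $q^{1/n}$, and put $h=\lfloor n/2\rfloor$.

\begin{introtheorem}\label{thm:A}
The algebra $\sk(\ann;R)$ is obtained by base change from an explicit sub-quotient of the ring of symmetric Laurent polynomials in $n$ variables. As an $R$-module,
\[
\sk(\ann;R)\cong\bigoplus_\lambda\big(R\oplus R/[n_2]!R\oplus\dots\oplus R/[n_s]!R\big),
\]
where $\lambda$ runs over the dominant weights of $\nsl$, and $n_1\geq n_2\geq\dots\geq n_s$ are the multiplicities of the distinct values among the $n$ coordinates of $\lambda$.
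\end{introtheorem}

The sub-quotient is described in Theorem \ref{thm:main}. In particular, over $\Z[q^{\pm1/n}]$ there is torsion as soon as $n\geq4$. We also obtain the exact range in which the expected answer is correct.

\begin{introtheorem}\label{thm:B}
If $[h]!$ is invertible in $R$, then $\sk(\ann;R)$ is a polynomial algebra in $n-1$ variables. Otherwise it is neither finitely generated nor Noetherian.
\end{introtheorem}

Over $\C$, the exceptional values are thus the $q$ for which $q^2$ has order between $2$ and $n/2$. We determine the nilradical at these values in Proposition \ref{prop:nil}.

Cremaschi--Douglas present their theorem as a test case for a general program: build a basis of $\sk(\surf)$ by gluing webs across an ideal triangulation, and detect it with the quantum trace map, which takes values in a quantum torus. Our third result produces such bases in the optimal range of $q$.

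\begin{introtheorem}\label{thm:C}
Let $R$ be a field containing a $(2n)$-th root of $q^{1/n}$. Let $\surf$ be a connected ideally triangulated punctured surface, possibly with boundary, that is not simply connected. The following are equivalent.
\begin{enumerate}
\item $[h]!\neq0$.
\item The quantum trace map is injective on $\sk(\surf;R)$.
\item The splitting map along any given interior edge is injective on $\sk(\surf;R)$.
\item $\sk(\surf;R)$ is a domain.
\item $\sk(\surf;R)$ has no non-zero nilpotent elements.
\end{enumerate}
When these hold, $\sk(\surf;R)$ has a basis of crossingless trivalent webs, glued from webs in the triangles.
\end{introtheorem}

Here $\sk(\surf;R)$ is spanned by webs without endpoints. For surfaces without boundary, and over arbitrary domains, statement (3) was conjectured by L\^e--Sikora \cite[Conjecture 7.12]{LS}, and statements (2) and (4) by L\^e--Yu \cite[Sections 1.2 and 1.7]{LY}. So these conjectures fail for every $n\geq4$, and Theorem \ref{thm:C} says exactly when they hold for such triangulated surfaces over a field. They were known for $n\leq3$ \cite{BW,Hi,Kim,LY}. For general $n$, statement (4) was known for generic $q$ \cite{BFR}, statement (3) for $q=1$ over $\C$ \cite{Wa}, and the injectivity of an extended quantum trace on \emph{stated} skein algebras for bordered surfaces without interior punctures \cite{LY}. For recent bases of reduced stated skein algebras of polygons, see \cite{CHW,HW}. Along the way, we extend Poudel's comparison of skein modules to all fields with $[h]!\neq0$ (Proposition \ref{prop:compare}).

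Several of our tools have a history. The HOMFLYPT skein algebra of the annulus was computed by Turaev \cite{Tu}, and the generating function for one-row Hall--Littlewood polynomials appears in Morton's study of it \cite{Mo}. We use Lambropoulou's rules for closing affine braids \cite{La}, and our spanning set is an antisymmetrized relative of the basis of Diamantis--Lambropoulou \cite{DL}. The filtration in Section \ref{sec:surfaces} is modeled on the cellular structure of tilting modules \cite{AST,El}, and the use of highest terms of quantum traces goes back to Bonahon--Wong \cite{BW}.

\section*{Preliminary notations and conventions}

Fix $n\geq2$. Let $\Zq=\Z[q^{\pm1/n}]$. A \define{ground ring} is a non-zero commutative $\Zq$-algebra $R$. If none is mentioned, it is $\Zq$. We write
\[
t=q^{-2},\qquad z=q-q^{-1},\qquad \tn{m}=1+t+\dots+t^{m-1},\qquad [m]=q^{m-1}\tn{m},
\]
with the corresponding factorials $\tn{m}!$ and $[m]!$, which differ by a unit.

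For $\mu\in\Z^k$, put $|\mu|=\sum\mu_i$ and $\|\mu\|=\sum\mu_i^2$, and let $m_j(\mu)$ be the number of entries equal to $j$. A \define{signature} is a weakly decreasing $\lambda\in\Z^n$, and $\lambda-j$ is the result of subtracting $j$ from all its entries. Dominant weights of $\nsl$ are signatures up to such shifts. The vector representation $V$ has weights $\epsilon_1,\dots,\epsilon_n$, with $(\epsilon_i,\epsilon_j)=\delta_{ij}-1/n$. The half sum of the positive roots is $\rho$, the longest permutation is $w_0\in\sym_n$, and $\xi^*=-w_0\xi$ for a weight $\xi$. Braids point upward, and $ab$ means $a$ on top of $b$.

\section{Setting}

\subsection{Skeins}

A \define{web} in a connected oriented three-manifold $\man$ is a framed oriented graph, possibly with loop components, whose vertices are $n$-valent sinks and sources, each with a preferred half-edge. There are equally many sinks and sources. The \define{skein module} $\sk(\man;R)$ is the $R$-module generated by isotopy classes of webs, with the following local relations \cite{Si,CD}.
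\begin{enumerate}
\item[(A)] $q^{1/n}\sigma-q^{-1/n}\sigma^{-1}=z\cdot\mathrm{id}$, where $\sigma$ is a positive crossing.
\item[(B)] A positive kink can be removed at the cost of a factor $q^{n-1/n}$.
\item[(C)] A trivial loop can be removed at the cost of a factor $[n]$.
\item[(D)] A source placed above a sink equals $q^{n(n-1)}\sum_{w\in\sym_n}(-q^{(1-n)/n})^{\ell(w)}\sigma_w$, where $\sigma_w$ is the positive permutation braid of $w$.
\end{enumerate}
Clearly $\sk(\man;R)=R\otimes\sk(\man)$. By (D), links span the skein module. For an oriented surface $\surf$ and $\intt=(0,1)$, stacking makes $\sk(\surf;R)=\sk(\surf\times\intt;R)$ an algebra.

Dropping the preferred half-edges, and changing (B), (C), (D) by certain units, gives the \define{unbased} skein module of \cite{LS}. It is isomorphic to the based one, as an algebra in the case of a surface. We use it only in Section \ref{sec:surfaces}. The next sub-section applies to both versions, up to units.

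\subsection{Antisymmetrizers}

Let $H_k$ be the Hecke algebra of braids on $k$ strands modulo (A). Put $T_i=q^{1/n}\sigma_i$, so that $T_i-T_i^{-1}=z$, and
\[
A_k=\sum_{w\in\sym_k}(-q)^{-\ell(w)}T_w,\qquad C_k=\sum_{j=1}^k(-q)^{j-k}\,T_{k-1}T_{k-2}\cdots T_j.
\]
The right hand side of (D) is $q^{n(n-1)}A_n$. We have $T_iA_k=A_kT_i=-q^{-1}A_k$ for $i<k$, and
\begin{equation}\label{eq:A}
A_k^2=\tn{k}!\,A_k,\qquad A_kC_k=\tn{k}A_k,\qquad A_{k+1}=A_k-q^{-1}A_kT_kC_k .
\end{equation}
The last formula is a coset decomposition, and similarly $A_{k+1}\in H_{k+1}A_k$. Closing the last strand of $T_k^{\pm1}$ gives $q^{\pm n}$. So we get the \define{peeling relation}: closing the last strand of $A_{k+1}$ gives $([n]-q^{n-1}\tn{k})A_k=q^{-k}[n-k]A_k$ for $k\leq n$.

\begin{lemma}\label{lem:vanish}
Any skein obtained by inserting $A_{n+1}$ into $n+1$ parallel strands of a web is zero in $\sk(\man;R)$.
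\end{lemma}

\begin{proof}
We have $T_n\cdots T_1T_1\cdots T_n=1+z\sum_{j=1}^nT_j\cdots T_n\cdots T_j$. So \eqref{eq:A} gives
\[
A_n\,\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n=t(A_n+zA_nT_nC_n)=A_n-(1-t)A_{n+1}.
\]
On the left, the last strand encircles the other $n$. Replace $A_n$ by a source and a sink, and pull the sink down through this loop. This shows that the left side equals $A_n$ inside any web. Hence $z$ annihilates every skein $W$ containing a box $A_{n+1}$.

By (D), we may assume $W$ has no vertices. By (A) and what we just proved, a crossing change outside the box multiplies $W$ by a unit. So does a change of framing, or the insertion of a braid next to the box. We may therefore assume that the arc leaving the box in position $i$ returns in position $i$, and we may change these arcs by homotopies. Let $g_1,\dots,g_{n+1}\in\pi_1(\man)$ be their classes.

Since $A_{n+1}\in H_{n+1}A_n$, relation (D) lets the first $n$ incoming strands end at a sink. Drag this sink around a loop $g$ and apply (D) again. This replaces $g_i$ by $g_ig$ for $i\leq n$, so we can make $g_1$ trivial. Conjugating the box by a braid, move the trivial arc to the last position. Peeling it gives the factor $[0]=0$.
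\end{proof}

\subsection{Hall--Littlewood polynomials}

For $f\in\Zq[x_1^{\pm1},\dots,x_k^{\pm1}]$, define the symmetric Laurent polynomial
\[
\Sigma_k(f)=\sum_{w\in\sym_k}w\Big(f\prod_{i<j\leq k}\frac{x_i-tx_j}{x_i-x_j}\Big).
\]
The map $\Sigma_k$ is linear over symmetric Laurent polynomials, and $\Sigma_k(1)=\tn{k}!$. Let $\Lambda=\Zq[x_1^{\pm1},\dots,x_n^{\pm1}]^{\sym_n}$, graded by degree, and let $e_1,\dots,e_n$ be the elementary symmetric polynomials. Put
\[
\bL=\Lambda/(e_n-1)=\Zq[e_1,\dots,e_{n-1}].
\]
For a signature $\lambda$, the \define{Hall--Littlewood polynomial} $P_\lambda$ and its multiples $S_\lambda$, $Q_\lambda$ are given by
\[
S_\lambda=\Sigma_n(x^\lambda)=\prod_{j\in\Z}\tn{m_j(\lambda)}!\;P_\lambda,\qquad
Q_\lambda=\prod_{j\neq0}\tn{m_j(\lambda)}!\;P_\lambda .
\]
The $P_\lambda$ form a basis of $\Lambda$, and $P_\lambda=e_nP_{\lambda-1}$ \cite[III.1--2]{Mac}. So they give a basis of $\bL$ indexed by dominant weights. Our $Q_\lambda$ differs from Macdonald's by a power of $1-t$.

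Let $N_k\subset\Zq[x_1^{\pm1},\dots,x_k^{\pm1}]$ be spanned by the elements $(x_{i+1}-tx_i)g$, where $i<k$ and $g$ is symmetric in $x_i,x_{i+1}$.

\begin{lemma}\label{lem:straight}
If $\mu'$ is a rearrangement of $\mu\in\Z^k$, then modulo $N_k$ the monomial $x^\mu$ is a power of $t$ times $x^{\mu'}$, plus a combination of monomials $x^\nu$ with $|\nu|=|\mu|$ and $\|\nu\|<\|\mu\|$. Moreover, $N_k=\ker\Sigma_k$.
\end{lemma}

\begin{proof}
It suffices to exchange two adjacent entries differing by $d\geq1$. Factor out the other variables and a power of $x_ix_{i+1}$. For $d=1$ use $x_{i+1}-tx_i$, and for $d\geq2$ use
\[
(x_{i+1}-tx_i)(x_i^{d-1}+x_{i+1}^{d-1})=x_{i+1}^d-tx_i^d+x_i^{d-1}x_{i+1}-tx_ix_{i+1}^{d-1}.
\]
We have $\Sigma_k(N_k)=0$, because $(x_{i+1}-tx_i)(x_i-tx_{i+1})/(x_i-x_{i+1})$ is antisymmetric. The monomials with weakly decreasing exponents span the quotient by $N_k$, and their images under $\Sigma_k$ are linearly independent. So $N_k$ is the whole kernel.
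\end{proof}

\section{Main result}

Let $\cQ\subset\Lambda$ be the span of the $Q_\lambda$, and let $\cI\subset\cQ$ be the span of the $S_\lambda$. By Lemma \ref{lem:straight}, $\cI$ is the image of $\Sigma_n$. Hence it is an ideal of $\Lambda$.

\begin{theorem}\label{thm:main}
The module $\cQ$ is a sub-algebra of $\Lambda$, and for every ground ring $R$ there is an isomorphism of $R$-algebras
\[
\sk(\ann;R)\cong R\otimes_{\Zq}\big(\cQ/(e_n-1)\cI\big).
\]
\end{theorem}

It is enough to treat $R=\Zq$, which is done in Sections \ref{sec:span} and \ref{sec:indep}. Theorem \ref{thm:A} follows from the next statement.

\begin{corollary}\label{cor:module}
For each dominant weight choose a signature $\lambda$, and list its distinct entries $j_1,\dots,j_s$ so that their multiplicities satisfy $n_1\geq\dots\geq n_s$. Let $\cM_\lambda\subset\sk(\ann;R)$ be spanned by the classes of the $Q_{\lambda-j}$, $j\in\Z$. Then $\sk(\ann;R)=\bigoplus\cM_\lambda$, and
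\[
\cM_\lambda\cong R\oplus\bigoplus_{i=2}^sR/[n_i]!R .
\]
The summands are generated by $Q_{\lambda-j_1}$ and by the elements $Q_{\lambda-j_i}-\frac{\tn{n_1}!}{\tn{n_i}!}Q_{\lambda-j_1}$.
\end{corollary}

\begin{proof}
Dividing by $(e_n-1)\cI$ imposes exactly that $S_{\lambda-j}=\tn{m_j(\lambda)}!\,Q_{\lambda-j}$ is independent of $j$. This eliminates the generators with $m_j(\lambda)=0$. The remaining relations are $\tn{n_i}!\,Q_{\lambda-j_i}=\tn{n_1}!\,Q_{\lambda-j_1}$, and $\tn{n_i}!$ divides $\tn{n_1}!$.
\end{proof}

\section{Spanning}\label{sec:span}

Write $\sk=\sk(\ann)$. In Section \ref{ssec:affine} we express skeins by affine braids, and in Section \ref{ssec:spanning} we find a spanning set indexed by signatures.

\subsection{Setup}\label{ssec:affine}

View $\ann\times\intt$ as the complement of the vertical \define{axis} in $\mathbb{R}^2\times\intt$. The \define{degree} of a link or tangle is its total winding number around the axis. Let $\sk_d\subset\sk$ be the span of the links of degree $d$. Then $\sk=\sum_d\sk_d$ and $\sk_d\sk_{d'}\subset\sk_{d+d'}$. The sum is not direct, because of (D).

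An \define{affine braid} on $k$ strands is a braid on $k+1$ strands whose leftmost strand is the axis. Modulo (A), affine braids form the affine Hecke algebra $\aH_k$. Let $\theta$ be the positive full twist of the first strand with the axis, and put
\[
Y_1=Z_1=q^{n-1}\theta,\qquad Y_{i+1}=T_iY_iT_i,\qquad Z_{i+1}=T_iZ_iT_i^{-1}.
\]
We use the standard facts that the $Y_i$ commute, that the elements $T_wY^\mu$ span $\aH_k$, and that $T_i$ commutes with Laurent polynomials in the $Y_j$ that are symmetric in $Y_i,Y_{i+1}$. Also, $Z_{k+1}$ commutes with $H_k$.

Closing the $k$ strands on the right defines $\cl_k:\aH_k\to\sk$, with $\cl_k(T_ia)=\cl_k(aT_i)$. Put $\gamma_r=\cl_1(Y_1^r)\in\sk_r$. For $a,b\in\aH_k$ we have, as in \cite{La},
\begin{equation}\label{eq:markov}
\cl_{k+1}(aT_k^{\pm1}b)=q^{\pm n}\cl_k(ab),\qquad \cl_{k+1}(aZ_{k+1}^rb)=\gamma_r\cl_k(ab).
\end{equation}
The first rule is (B). In the second, the last strand passes on the same side of the other strands on its way to the axis and back. So its closure can be shrunk toward the axis and slid above the rest of the link.

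\begin{lemma}\label{lem:tangle}
Consider a tangle without vertices in the complement of the axis, with $k\geq0$ inputs at the bottom and $k$ outputs at the top. Modulo {\upshape(A)}, {\upshape(B)}, {\upshape(C)}, it is a combination of tangles of the same degree, each consisting of an affine braid and of knots $\gamma_r$ in disjoint thin layers around the axis.
\end{lemma}

\begin{proof}
This is the usual ascending diagram argument; compare \cite{Tu}. After a small perturbation, project radially to a cylinder around the axis, and induct on the number of crossings. By (A), a crossing can be changed at the cost of a unit and of a diagram with fewer crossings. So we may assume that the components lie in disjoint cylindrical layers, the closed ones innermost. We may also assume that the distance to the axis increases along each component, apart from one radial drop on each closed component.

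Within its layer, such a component is determined up to isotopy and framing by its homotopy class. Thus the arcs can be straightened to helices, which form an affine braid, and a closed component of degree $r$ is a unit times $\gamma_r$.
\end{proof}

Taking $k=0$, we see that $\sk_d$ is spanned by the monomials of degree $d$ in the $\gamma_r$.

\subsection{Antisymmetrized closures}\label{ssec:spanning}

For $f\in\Zq[x_1^{\pm1},\dots,x_k^{\pm1}]$, put
\[
L_k(f)=\cl_k\big(A_kf(Y_1,\dots,Y_k)\big).
\]
The image of $L_k$ is $J_k=\cl_k(A_k\aH_k)$, since $A_k$ absorbs the $T_w$. If $g$ is symmetric in $x_i,x_{i+1}$, then
\[
L_k(x_{i+1}g)=\cl_k\big(A_kT_iY_i\,g(Y)\,T_i\big)=tL_k(x_ig).
\]
Therefore $L_k(N_k)=0$.

\begin{lemma}\label{lem:ladder}
We have $\gamma_rJ_k\subset J_k+J_{k+1}$, compatibly with degrees, and $J_{n+1}=0$.
\end{lemma}

\begin{proof}
The second claim is Lemma \ref{lem:vanish}, and the first is clear for $k=0$. Let $k\geq1$ and $b\in\aH_k$. From $T_k=T_k^{-1}+z$ we get $T_kZ_{k+1}^r=Z_k^rT_k^{-1}+zZ_{k+1}^r$. By \eqref{eq:A}, and since $1-q^{-1}z\tn{k}=t^k$,
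\[
A_{k+1}Z_{k+1}^r=t^kA_kZ_{k+1}^r-q^{-1}A_kZ_k^rT_k^{-1}C_k .
\]
Multiply by $b$ and apply \eqref{eq:markov}:
\[
t^k\gamma_r\cl_k(A_kb)=\cl_{k+1}(A_{k+1}Z_{k+1}^rb)+q^{-n-1}\cl_k(A_kZ_k^rC_kb).\qedhere
\]
\end{proof}

For a signature $\lambda$ with non-zero entries $\mu_1\geq\dots\geq\mu_k$, put $L_\lambda=L_k(x^\mu)$.

\begin{proposition}\label{prop:span}
The $L_\lambda$ with $|\lambda|=d$ span $\sk_d$.
\end{proposition}

\begin{proof}
Since $1\in J_0$, Lemma \ref{lem:ladder} writes each monomial of degree $d$ in the $\gamma_r$ as a combination of elements $L_k(x^\mu)$ with $k\leq n$ and $|\mu|=d$. By Lemma \ref{lem:straight} and induction on $\|\mu\|$, we only need those $\mu$ whose non-zero entries come first, in decreasing order. The peeling relation removes the zeros at the end.
\end{proof}

\begin{lemma}\label{lem:box}
A skein obtained by inserting $A_n$ into a link of degree $d$ equals $L_n(f)$ for some $f$ homogeneous of degree $d$. Every web with vertices lies in $J_n$. There is a unit $c$ such that $L_n(e_nf)=cL_n(f)$ for all $f$.
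\end{lemma}

\begin{proof}
Such a skein is the closure of $A_n$ composed with a tangle. Apply Lemma \ref{lem:tangle}, and use $\gamma_rJ_n\subset J_n$. The second claim follows by (D).

For the third, $Y_1\cdots Y_n$ is a unit times the product of a full twist of the $n$ strands with the $n$-cable of $\theta$. The antisymmetrizer absorbs the twist, up to a unit. By (D), the cable then ends at a sink, and pulling the sink back around the axis removes the cable.
\end{proof}

\section{Linear independence: the character map}\label{sec:indep}

We evaluate the skeins $L_k(f)$ in Section \ref{ssec:char}, identify each $\sk_d$ in Section \ref{ssec:degree}, and determine the relations between different degrees in Section \ref{ssec:finish}.

\subsection{The character map}\label{ssec:char}

Let $\nu$ be a regular dominant weight, and color the axis by the simple $U_q(\mathfrak{sl}_n)$-module $V_\nu$ over $\mathbb{Q}(q^{1/n})$. Color a web $W$ by $V$. The Reshetikhin--Turaev functor respects (A)--(D) \cite{Si}, and it yields a scalar operator $\chi(W)(\nu)$ on $V_\nu$. So we get an algebra map $\chi$ from $\sk$ to the functions of $\nu$. We regard $\bL$ as a ring of such functions by setting $x_i=q^{2(\nu+\rho,\epsilon_i)}$. This is an embedding, by linear independence of characters.

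\begin{proposition}\label{prop:char}
For $k\leq n$, we have $\chi(L_k(f))=q^{k(n-k)}\Sigma_n(f)/\tn{n-k}!$ in $\bL$.
\end{proposition}

\begin{proof}
Both sides vanish on $N_k$, and $\tn{k}!f-\Sigma_k(f)\in N_k$ by Lemma \ref{lem:straight}. So assume $f$ is symmetric in $x_1,\dots,x_k$. The idempotent $A_k/\tn{k}!$ projects $V_\nu\otimes V^{\otimes k}$ onto $\bigoplus_IV_{\nu+\epsilon_I}$. Here $I$ runs over the $k$-element subsets of $\{1,\dots,n\}$, and $\epsilon_I=\sum_{i\in I}\epsilon_i$.

The double braiding acts on $V_{\kappa+\epsilon_i}\subset V_\kappa\otimes V$ by $q^{2(\kappa+\rho,\epsilon_i)-(n-1)}$. The element $Y_a$ is $q^{n-1+2(a-1)/n}$ times the double braiding of strand $a$ with everything to its left. So on the summand reached by adding $\epsilon_{i_1},\dots,\epsilon_{i_k}$ to $\nu$ in turn, with distinct indices, $Y_a$ acts by $x_{i_a}$. Hence $f(Y)$ acts on every copy of $V_{\nu+\epsilon_I}$ by $f(x_I)$. Taking quantum traces and using the Weyl dimension formula,
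\[
\chi(L_k(f))=\tn{k}!\sum_If(x_I)\frac{\dim_qV_{\nu+\epsilon_I}}{\dim_qV_\nu}
=q^{k(n-k)}\tn{k}!\sum_If(x_I)\prod_{i\in I,\,j\notin I}\frac{x_i-tx_j}{x_i-x_j}.
\]
On the other hand, summing first over $\sym_k\times\sym_{n-k}$ shows that $\Sigma_n(f)$ is $\tn{k}!\tn{n-k}!$ times the last sum.
\end{proof}

In particular, $\chi$ takes values in $\bL$. The unit $c$ of Lemma \ref{lem:box} is $1$, as one sees by taking $f=1$. Also $\chi(\gamma_r)=q^{n-1}p_r$, where
\[
p_r=\sum_ix_i^r\prod_{j\neq i}\frac{x_i-tx_j}{x_i-x_j}\in\Lambda\qquad(r\in\Z).
\]
We have $p_0=\tn{n}$ and, by \cite[III.2]{Mac},
\begin{equation}\label{eq:gen}
1+(1-t)\sum_{r>0}p_ru^r=\prod_i\frac{1-tx_iu}{1-x_iu}.
\end{equation}
Let $\bar p_r$ be the image of $p_r$ under $x_i\mapsto x_i^{-1}$. From the definition, $t^{1-n}p_{-r}$ is obtained from $\bar p_r$ by inverting $t$. So \eqref{eq:gen} gives
\begin{equation}\label{eq:neg}
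1+(1-t^{-1})\sum_{r>0}t^{1-n}p_{-r}(tu)^r=\Big(1+(1-t)\sum_{r>0}\bar p_ru^r\Big)^{-1}.
\end{equation}
Thus each $p_{-r}$ is a polynomial in $\bar p_1,\bar p_2,\dots$ over $\Z[t^{\pm1}]$.

\subsection{Links of a fixed degree}\label{ssec:degree}

\begin{lemma}\label{lem:pieri}
We have $p_r\cQ\subset\cQ$ for all $r\in\Z$.
\end{lemma}

\begin{proof}
For $r>0$, the Pieri rule \cite[III, (5.7$'$) and (5.8$'$)]{Mac}, applied after shifting all entries to be positive, reads
\[
(1-t)p_rS_\mu=\sum_\lambda\prod_{j\in D}\big(1-t^{m_j(\mu)}\big)\,S_\lambda .
\]
The sum is over $\lambda$ with $|\lambda|=|\mu|+r$ and $\lambda_1\geq\mu_1\geq\lambda_2\geq\dots\geq\lambda_n\geq\mu_n$, and $D=\{j;\,m_j(\lambda)=m_j(\mu)-1\}$. For such $\lambda$, each multiplicity changes by at most one, and $D$ is not empty. The coefficient of $Q_\lambda$ in $p_rQ_\mu$ is therefore
\[
(1-t)^{|D|-1}\,\frac{\tn{m_0(\lambda)}!}{\tn{m_0(\mu)}!}\prod_{j\in D}\tn{m_j(\mu)} .
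\]
This lies in $\Z[t]$. Indeed, a denominator occurs only if $0\in D$, and then it cancels.

Inverting the variables sends $Q_\lambda$ to $Q_{\lambda^*}$. So $\cQ$ is also stable under the $\bar p_r$, hence under the $p_{-r}$ by \eqref{eq:neg}.
\end{proof}

The degree $d$ part $\Lambda_d$ embeds in $\bL$. So the restriction of $\chi$ to $\sk_d$ has a unique lift $\chi_d:\sk_d\to\Lambda_d$, and these lifts are compatible with products.

\begin{proposition}\label{prop:degree}
The map $\chi_d$ is an isomorphism from $\sk_d$ onto $\cQ_d=\cQ\cap\Lambda_d$. Consequently, $\cQ$ is the sub-algebra of $\Lambda$ generated by the $p_r$.
\end{proposition}

\begin{proof}
Monomials in the $\gamma_r$ span $\sk_d$, so $\chi_d(\sk_d)\subset\cQ_d$ by Lemma \ref{lem:pieri}. Let $\lambda$ have $k$ non-zero entries, so that $Q_\lambda=S_\lambda/\tn{n-k}!$. By Proposition \ref{prop:char} and Lemma \ref{lem:straight}, $\chi_d(L_\lambda)$ is a unit times $Q_\lambda$ plus a combination of the $Q_\nu$ with $\|\nu\|<\|\lambda\|$. Its coefficients lie in $\Zq$, by the first sentence. Hence $\chi_d$ takes the spanning set of Proposition \ref{prop:span} to a basis of $\cQ_d$.
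\end{proof}

\subsection{Finishing the proof}\label{ssec:finish}

\begin{proof}[Proof of Theorem {\upshape\ref{thm:main}}]
The inverses of the $\chi_d$ add up to a surjective algebra map $\cQ\to\sk$, sending $\Sigma_n(f)$ to $L_n(f)$. Since $L_n(e_nf)=L_n(f)$, it descends to a surjection $\Phi:\cQ/(e_n-1)\cI\to\sk$. We construct a left inverse $\Psi$.

The sub-module $\overline{\cI}=\cI/(e_n-1)\cI$ has a basis of elements $S_\lambda$ indexed by dominant weights. So it embeds in $\bL$. If $W$ is a link of degree $d$, let $\Psi(W)$ be the class of $\chi_d(W)$. If $W$ is a web with vertices, then $W\in J_n$ by Lemma \ref{lem:box}, and we let $\Psi(W)$ be the unique element of $\overline{\cI}$ mapping to $\chi(W)$.

There are three kinds of defining relation to check. A relation (A), (B), or (C) among links involves a single degree $d$, and it is respected by $\chi_d$. A relation in which all webs have vertices is respected because $\overline{\cI}$ embeds in $\bL$. What remains is (D) applied to a web $W$ with exactly two vertices. Its right hand side is a combination of links of one degree $d$, and by Lemma \ref{lem:box} it equals $L_n(f)$ with $f$ of degree $d$. So $\Psi$ sends it to the class of $\Sigma_n(f)$. This class lies in $\overline{\cI}$ and maps to $\chi(W)$, so it equals $\Psi(W)$.

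Thus $\Psi$ is well defined on $\sk$, and $\Psi\Phi=\mathrm{id}$ by construction.
\end{proof}

\section{Applications}

Let $\chi_R:\sk(\ann;R)\to\bL_R=R[e_1,\dots,e_{n-1}]$ be the base change of $\chi$. In the notation of Corollary \ref{cor:module},
\begin{equation}\label{eq:chiR}
\chi_R(Q_{\lambda-j_1})=\tn{n_2}!\cdots\tn{n_s}!\,P_\lambda ,
\end{equation}
and $\chi_R$ kills the other $s-1$ generators of $\cM_\lambda$. Always $n_2\leq h$, with equality for $\lambda=(1^h,0^{n-h})$.

\subsection{When the skein algebra is a polynomial algebra}

\begin{proof}[Proof of Theorem {\upshape\ref{thm:B}}]
If $[h]!$ is invertible, then each $\cM_\lambda$ is free of rank one, and $\chi_R$ is an isomorphism by \eqref{eq:chiR}.

Otherwise, divide by a maximal ideal containing $[h]!$. So assume $R$ is a field and $\tn{\ell}=0$, with $2\leq\ell\leq h$ minimal. Then $t^\ell=1$. It suffices to show that the image $B$ of $\chi_R$ is not Noetherian.

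Suppose it is. For $\delta=(n-1,\dots,1,0)$ we have $P_\delta=S_\delta\in\cI$. So $P_\delta\bL_R$ is an ideal of $B$, and it is isomorphic to $\bL_R$ as a $B$-module. Hence $\bL_R$ is a finite $B$-module. It follows that a homomorphism from $B$ to the algebraic closure of $R$ has only finitely many extensions to $\bL_R$. Now for $a\neq0$ consider the point
\[
x(a)=(a,\,ta,\dots,t^{\ell-1}a,\;a^{-1},\,t^{-1}a^{-1},\dots,t^{1-\ell}a^{-1},\;1,\dots,1),
\]
which makes sense because $2\ell\leq n$. Its coordinates have product $1$, and these points give infinitely many homomorphisms on $\bL_R$.

We claim that the generators $p_r$ of $B$ take values independent of $a$, which is a contradiction. If $t\neq1$, the first $2\ell$ factors in \eqref{eq:gen} cancel, and $\bar p_r(x(a))=p_r(x(a))$. So the claim follows from \eqref{eq:gen} and \eqref{eq:neg}. If $t=1$, then $p_r=\sum x_i^r$ and $\ell=0$ in $R$, so it holds again.
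\end{proof}

When $[h]!$ is invertible, the generator $e_k$ for $k\leq h$ is represented by $A_k/\tn{k}!$ closed up around the annulus, and $e_{n-k}$ by the same skein with reversed orientation. The webs $B_k$ of \cite{CD} are unit multiples of $[k]![n-k]!\,e_k$. This explains why they can vanish while the algebra is still polynomial.

\subsection{Nilpotent elements}

\begin{proposition}\label{prop:nil}
Let $R$ be a field in which $[h]!=0$, and let $\ell\geq2$ be minimal with $[\ell]=0$. The nilradical of $\sk(\ann;R)$ is the kernel of $\chi_R$. It is the sum of the $\cM_\lambda$ with $n_2\geq\ell$, and so is infinite-dimensional.
\end{proposition}

\begin{proof}
The kernel is as stated by Corollary \ref{cor:module} and \eqref{eq:chiR}. It contains the nilradical because $\bL_R$ is a domain.

Conversely, let $R'$ be the localization of $R[u^{\pm1}]$ at the point $u=q^{1/n}$, with uniformizer $\hbar$. Make it a ground ring by using $u$ as its parameter. Then $\cQ'=R'\otimes\cQ$ is a sub-algebra of $\Lambda'=R'\otimes\Lambda$, and it contains $\tn{n}!\Lambda'=\hbar^a\Lambda'$ for some $a$. If $n_2\geq\ell$, then every $Q_{\lambda-j}$ lies in $\hbar\Lambda'$. So $Q_{\lambda-j}^{a+1}\in\hbar\cQ'$, which maps to zero in $\sk(\ann;R)$.
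\end{proof}

\begin{remark}
The first example is $n=4$. The closure of $A_2$ around the annulus is $y=Q_{1100}=\tn{2}e_2$. Over $\Zq$, the difference between $y$ and its reverse is non-zero and is killed by $[2]$. Moreover $y^2=\tn{2}Q_{2200}+\tn{2}^2Q_{2110}+\tn{4}!$ in $\sk$. So over $\C$ at $q^2=-1$, we have $y\neq0$ and $y^2=0$.
\end{remark}

\begin{corollary}\label{cor:surfaces}
Let $\surf$ be a connected oriented surface of finite type, possibly closed, that is not simply connected. Then $\sk(\surf;R)$ contains $\sk(\ann;R)$ as a sub-algebra and as a direct summand. In particular, it has torsion when $R=\Zq$ and $n\geq4$, and it has non-zero nilpotent elements when $R$ is a field with $[h]!=0$.
\end{corollary}

\begin{proof}
There is an embedding of $\surf$ in $\ann\times\intt$ taking some simple closed curve $\alpha$ to the core circle. If $\surf$ is planar, fill in all but two ends of its interior. Otherwise, view $\surf$ inside a standardly embedded closed surface, with the axis passing through one of the holes.

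A neighborhood of $\alpha$ gives an algebra map $\sk(\ann;R)\to\sk(\surf;R)$, and the thickened embedding gives a linear map back. The composition is induced by an embedding of the solid torus onto a tubular neighborhood of its core. So it is bijective.
\end{proof}

\section{General surfaces: web bases and the quantum trace map}\label{sec:surfaces}

This section proves Theorem \ref{thm:C}. Section \ref{ssec:tilt} brings trivalent webs into Sikora's skein module. Section \ref{ssec:basis} defines the basis and shows that it spans. Sections \ref{ssec:qtr} and \ref{ssec:tri} study the quantum trace of a triangle, and Section \ref{ssec:end} assembles the triangles.

Until the final proof, $R$ is a field as in Theorem \ref{thm:C} with $[h]!\neq0$. Webs are unbased. We write $\mathrm{RT}$ for the Reshetikhin--Turaev functor on webs with endpoints, with the ribbon structure of \cite{LS}.

\subsection{Tilting modules and trivalent webs}\label{ssec:tilt}

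Let $U$ be Lusztig's divided power form of $U_q(\mathfrak{sl}_n)$ over $R$. By a module we mean a finite-dimensional type one $U$-module, or equivalently a comodule over $\cO=\cO_q(\nsl)$. Let $\wedge^k$ be the $k$-th fundamental module. If $\lambda$ has coefficients $a_1,\dots,a_{n-1}$ in the fundamental weights, put
\[
M(\lambda)=(\wedge^1)^{\otimes a_1}\otimes\dots\otimes(\wedge^{n-1})^{\otimes a_{n-1}}.
\]
Then $M(\lambda)^*\cong M(\lambda^*)$. All weights of $M(\lambda)$ are $\leq\lambda$, and the weight spaces of $\lambda$ and $w_0\lambda$ are lines. Call a module \define{Weyl filtered} if it has a filtration by Weyl modules $\Delta(\lambda)$, and \define{tilting} if it and its dual are Weyl filtered. Let $\cF$ be the category of tensor products of the $\wedge^k$ and their duals. Its objects are tilting.

The following facts hold over every field and for every $q$. For the first three, see \cite{Don,AST}.
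\begin{enumerate}
\item[(T1)] Tensor products of Weyl filtered modules are Weyl filtered. If $N$ is Weyl filtered, then $\mathrm{Ext}^1(N,\one)=0$, and $\dim\Hom(N,\one)$ is the multiplicity of $\Delta(0)$ in $N$.
\item[(T2)] A highest weight vector of $M(\lambda)$ generates a copy of $\Delta(\lambda)$, with Weyl filtered quotient.
\item[(T3)] A Weyl filtered module $N$ embeds, with Weyl filtered cokernel, in the direct sum of the $M(\kappa)$ over its factors $\Delta(\kappa)$. If $N$ is tilting, this embedding splits.
\item[(T4)] A tensor product of two Weyl modules is generated by the product of a highest weight vector in either factor and a lowest weight vector in the other \cite[23.3]{Lu}.
\item[(T5)] Morphisms in $\cF$ are spanned by crossingless trivalent webs \cite{CKM,El}. Up to duality, a vertex is the invariant form, unique up to scalar, on $\wedge^a\otimes\wedge^b\otimes\wedge^c$ or on its dual, where $a+b+c=n$ and $0\leq a,b,c<n$.
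\item[(T6)] The kernel of the action of $H_d$ on $V^{\otimes d}$ is zero for $d\leq n$, and otherwise it is the ideal generated by $A_{n+1}$ \cite{Ha}.
\end{enumerate}

\begin{proposition}\label{prop:compare}
For every connected oriented $\man$, the module $\sk(\man;R)$ is naturally isomorphic to the skein module of $\cF$-colored ribbon graphs in $\man$, modulo all local relations of $\cF$.
\end{proposition}

\begin{proof}
First let $r$ be a combination of $n$-valent webs in a ball, with fixed endpoints and $\mathrm{RT}(r)=0$. We claim that $r$ becomes zero when completed by any web outside the ball. The endpoints determine the excess $m$ of sources over sinks in $r$. Say $m\geq0$, the other case being symmetric. Then there are at least $m$ sinks outside. Drag $m$ of them next to the ball and enlarge the ball to contain them. This reduces the claim to $m=0$.

After moving endpoints along the boundary sphere, $r$ is an endomorphism of $d$ upward strands. By (D) and the argument of Lemma \ref{lem:tangle}, it equals an element of $H_d$. This element acts by zero on $V^{\otimes d}$, so the claim follows from (T6) and Lemma \ref{lem:vanish}.

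Next, realize $\wedge^k$ for $k\leq h$ as the image of $A_k/\tn{k}!$, and for $k>h$ as $(\wedge^{n-k})^*$. Then every morphism of $\cF$ is a combination of $n$-valent webs placed between these idempotents. Indeed, it suffices to check the vertices in (T5). If $a,b,c\leq h$, the form is the restriction of an $n$-valent vertex. If, say, $c>h$, then $a+b\leq h$, and the form corresponds to the projection $\wedge^a\otimes\wedge^b\to\wedge^{a+b}$.

So an $\cF$-colored graph can be converted to an element of $\sk(\man;R)$. By the claim, the result does not depend on choices and respects the local relations. This conversion is inverse to the map that colors an $n$-valent web by $V$.
\end{proof}

\subsection{The basis: statement and spanning}\label{ssec:basis}

For dominant weights $\lambda_1,\lambda_2,\lambda_3$, write $M_i=M(\lambda_i)$ and $\Delta_i=\Delta(\lambda_i)$. By (T1) and (T2), the restriction
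\[
\res:\Hom(M_1\otimes M_2\otimes M_3,\one)\to\Hom(\Delta_1\otimes\Delta_2\otimes\Delta_3,\one)
\]
is onto. The dimension of its target is the Littlewood--Richardson number counting invariants in the classical triple tensor product. Using (T5), choose a set $\cW(\lambda_1,\lambda_2,\lambda_3)$ of crossingless trivalent webs that restricts to a basis of the target.

Let $\surf$ be a connected ideally triangulated punctured surface. A \define{labeling} assigns a dominant weight to each side of each triangle. Boundary edges get $0$, and the two sides of an interior edge get weights $\lambda$ and $\lambda^*$. The \define{level} of a labeling is the sum of the natural numbers $2(\lambda,\rho)$ over interior edges. Given a labeling, and a form $f_\triangle\in\Hom(M_1\otimes M_2\otimes M_3,\one)$ for each triangle $\triangle$, Proposition \ref{prop:compare} lets us glue the forms along the edges to get a skein.

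\begin{theorem}\label{thm:basis}
The webs obtained by choosing a labeling, choosing an element of $\cW(\lambda_1,\lambda_2,\lambda_3)$ in each triangle, and gluing, form a basis of $\sk(\surf;R)$. Their quantum traces are linearly independent.
\end{theorem}

\begin{lemma}\label{lem:lower}
If $\res f=0$, then $f$ is a sum of forms, each of which factors in one of its three arguments through a map $M_i\to M(\kappa)$ with $\kappa<\lambda_i$.
\end{lemma}

\begin{proof}
By (T2) and (T3), embed $M_i/\Delta_i$ with Weyl filtered cokernel in a sum $M_i'$ of modules $M(\kappa)$, $\kappa<\lambda_i$. Let $g_i:M_i\to M_i'$ be the resulting map. The form $f$ induces a form on $(M_1/\Delta_1)\otimes\Delta_2\otimes\Delta_3$. This is a sub-module of $M_1'\otimes M_2\otimes M_3$ with Weyl filtered quotient. So by (T1) the form extends to some $f_1$ on the larger module.

Now $f-f_1\circ(g_1\otimes1\otimes1)$ vanishes on $M_1\otimes\Delta_2\otimes\Delta_3$. The same step with $g_2$ leaves a form vanishing on $M_1\otimes M_2\otimes\Delta_3$, and then the step with $g_3$ leaves zero.
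\end{proof}

\begin{proposition}\label{prop:surfspan}
The webs of Theorem {\upshape\ref{thm:basis}} span $\sk(\surf;R)$.
\end{proposition}

\begin{proof}
A web diagram crosses each edge in a tensor product of copies of $V$ and $V^*$. By (T3), the identity of this module is a sum of maps factoring through modules $M(\lambda)$. So every skein is a sum of skeins glued from forms $f_\triangle$.

We induct on the level. Write each $f_\triangle$ as a combination of the chosen webs plus a form with zero restriction. Apply Lemma \ref{lem:lower} to the latter, and slide each map $M_i\to M(\kappa)$ across the edge into the neighboring triangle. The resulting skeins have lower level.
\end{proof}

\subsection{The quantum trace map: recollections}\label{ssec:qtr}

In the stated skein algebra, webs may end on boundary edges, at distinct heights, with states in $\{1,\dots,n\}$. The splitting map along an ideal arc cuts a web and sums over matching states. We need the following facts from \cite{LS,LY}; see also the account in \cite[Section 4]{CD}.

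\smallskip
\noindent(Q1) The stated skein algebra of the biangle is the Hopf algebra $\cO$, with splitting as coproduct. A direction across an edge determines a \define{standard} height order along it. The strands crossing the edge then determine a tensor product $X$ of copies of $V$ and $V^*$, and their states index a basis of weight vectors of $X$. Fix a direction across the biangle and use the standard orders. Then stated parallel strands are the matrix coefficients of $X$, and the co-unit of a stated web is the corresponding matrix entry of its $\mathrm{RT}$ operator. Single forward strands give the generators $u_{ij}$ of $\cO$.

\smallskip
\noindent(Q2) Reversing the direction across an edge changes the weight of a state from $\xi$ to $\xi^*$. The stated skein algebra is graded by the weights on the boundary edges. In a biangle with a fixed direction, the co-unit vanishes unless the two weights agree.

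\smallskip
\noindent(Q3) The quantum trace map $\tau$ splits along all interior edges, and then applies in each triangle an algebra map $\tau_\triangle$ to a quantum torus $\cT$, which is a domain. The map $\tau_\triangle$ is graded, where $\cT$ is graded by triples of weights through the exponents of its variables on the three sides.

\smallskip
\noindent(Q4) Let $F_j$ be the identity matrix with an extra $1$ in position $(j,j+1)$. Let $D_s(X)=X^{-s/n}\mathrm{diag}(X,\dots,X,1,\dots,1)$, with $s$ entries $X$. After reversing the order of the states, the values of $\tau_\triangle$ on a stated left turning arc are the Weyl ordered entries of the upper triangular matrix
\begin{gather*}
G=\prod_{s<n}D_s(X_{s,n})\cdot G_{n-1}\cdots G_2G_1\cdot\prod_{s<n}D_s(X_{s,s}),\\
G_i=F_1D_1(X_{1,i})F_2D_2(X_{2,i})\cdots D_{i-1}(X_{i-1,i})F_i .
\end{gather*}
The $X_{s,i}$, for $1\leq s\leq i\leq n$ and $s<n$, are distinct Fock--Goncharov variables, which we have renamed. The matrix of a right turning arc is obtained from that of a left turning arc by reversing the order of the states and by inverting and renaming the variables. In particular, it is triangular in the opposite sense.

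\smallskip
A strip around a corner of the triangle is a biangle, so it gives a \define{corner map} $\cO\to\cT$. Let $I^+$ and $I^-$ be the ideals of $\cO$ generated by those $u_{ij}$ that vanish on the Borel sub-algebras $U^{\geq0}$ and $U^{\leq0}$, respectively. These are the generators on one side of the diagonal or the other. Each ideal vanishes on its Borel sub-algebra, because the latter is a Hopf sub-algebra.

\begin{lemma}\label{lem:corner}
The left and right turning corner maps have kernels $I^+$ and $I^-$, in some order.
\end{lemma}

\begin{proof}
This is close to results of \cite{LY}, but we give a direct proof. By (Q4), it suffices to treat $G$. The quotient of $\cO$ by the ideal in question is spanned by ordered monomials in the surviving generators. Among these, the diagonal ones commute and have product $1$. So it suffices to show that each $G_{ab}$, $a\leq b$, has a highest monomial, and that the exponent vectors $d_{ab}$ of these monomials, for $(a,b)\neq(n,n)$, are linearly independent.

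A term of $G_{ab}$ is a path of indices from $a$ to $b$ through the matrix product. It is determined by the indices $a\leq c_{n-1}\leq\dots\leq c_1=b$ that it reaches after the factors $G_i$. For $s<i<n$, the exponent of $X_{s,i}$ is $1-s/n$ if $c_i\leq s$, and is $-s/n$ otherwise. After $G_i$, only matrices $F_j$ with $j<i$ occur. So $c_i=b$ whenever $c_i\geq i$ or $b>i$.

Hence different paths give different monomials, and the highest one has $c_i=a$ for all $i\geq b$. For each variable $X_{s,i}$, including those with $i=s$ or $i=n$, its exponent in this monomial is $1-s/n$ if $a\leq s$ and $b\leq i$, and is $-s/n$ otherwise. Thus the vectors $d_{ab}-d_{nn}$, for $(a,b)\neq(n,n)$, form a square unitriangular matrix. Since $\sum_ad_{aa}=0$, they lie in the span of the $d_{ab}$ with $(a,b)\neq(n,n)$. So the latter are independent too.
\end{proof}

\subsection{Triangle computation}\label{ssec:tri}

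Give each side of a triangle the inward direction and its standard height order. Represent a form $f\in\Hom(M_1\otimes M_2\otimes M_3,\one)$ by $n$-valent webs in the triangle. Assigning states and applying $\tau_\triangle$ gives a graded linear map
\[
\widehat f:M_1\otimes M_2\otimes M_3\to\cT .
\]

Opposite directions across an edge have opposite standard orders. To pass between them, we use the biangle web of parallel strands $X$ whose height order is reversed from one side to the other. Its co-unit matrix is invertible, since reversing twice gives the identity. By (Q2), it matches weight $\xi$ in $X$ with weight $\xi^*$ in $X^*$. Any web can be slid through the reversal, so these properties pass to the summands $M(\lambda)$ cut out by our idempotents.

Push $f$ into a biangle along side $1$. What remains in the triangle is two families of parallel corner arcs, leading from sides $2$ and $3$ to side $1$. One family turns left and the other right. Let $\kappa_2,\kappa_3$ be their corner maps, and write the coaction as $b\mapsto\sum b_{(0)}\otimes b_{(1)}$. Splitting off the biangle and applying the co-unit, (Q1) gives
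\begin{equation}\label{eq:tri}
\widehat f(a\otimes b\otimes c)=\sum f\big(\beta(a)\otimes b_{(0)}\otimes c_{(0)}\big)\,\kappa_2(b_{(1)})\,\kappa_3(c_{(1)}).
\end{equation}
Here $\beta$ is the linear automorphism of $M_1$ coming from the height reversal on side $1$. It takes weight $\xi$ to weight $-\xi^*=w_0\xi$. In particular, $\widehat f$ depends only on $f$.

\begin{lemma}\label{lem:top}
Let $v_i\in M_i$ be highest weight vectors. If $\widehat f(v_1\otimes v_2\otimes v_3)=0$, then $\res f=0$.
\end{lemma}

\begin{proof}
The vector $v_1^-=\beta(v_1)$ is a lowest weight vector of $\Delta_1$. Using Lemma \ref{lem:corner}, suppose first that $\ker\kappa_3=I^+$ and $\ker\kappa_2=I^-$. Modulo $I^+$, the coaction can only preserve or raise weights. So it sends $v_3$ to $v_3\otimes g$, where $g$ has co-unit $1$. In particular $\kappa_3(g)\neq0$.

Put $\phi(b)=f(v_1^-\otimes b\otimes v_3)$, and let $m\in\cO$ be the matrix coefficient $u\mapsto\phi(uv_2)$. By \eqref{eq:tri},
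\[
0=\widehat f(v_1\otimes v_2\otimes v_3)=\kappa_2(m)\,\kappa_3(g).
\]
Hence $m\in I^-$. So $\phi$ vanishes on $U^{\leq0}v_2=\Delta_2$.

Rotate $f$ to a module map $M_3\otimes M_1\to M_2^*$. This changes its values on weight vectors only by non-zero scalars. We have shown that the induced map $\Delta_3\otimes\Delta_1\to\Delta_2^*$ kills $v_3\otimes v_1^-$. By (T4) it is zero, so $\res f=0$.

If the two kernels are the other way around, exchange the roles of sides $2$ and $3$, and use the map $\Delta_1\otimes\Delta_2\to\Delta_3^*$.
\end{proof}

\subsection{Finishing the proofs}\label{ssec:end}

\begin{proof}[Proof of Theorem {\upshape\ref{thm:basis}}]
By Proposition \ref{prop:surfspan}, it remains to prove that the quantum traces are independent. By (Q3), the skein glued from forms $f_\triangle$ has quantum trace
\[
\Big(\bigotimes_\triangle\widehat f_\triangle\Big)\Big(\bigotimes_e\Omega_e\Big).
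\]
Here, for an interior edge $e$ labeled $\lambda$ and $\lambda^*$, the tensor $\Omega_e\in M(\lambda)\otimes M(\lambda^*)$ is given by the height reversal. It is non-degenerate and pairs weight $\xi$ with weight $\xi^*$. So its component of weight $(\lambda,\lambda^*)$ is a non-zero multiple of the product of the highest weight vectors.

Take a non-trivial combination of our webs, and choose a labeling $\boldsymbol\lambda$ of maximal level among those that occur. Consider the graded component of its quantum trace whose weights on the sides are given by $\boldsymbol\lambda$. A labeling $\boldsymbol\mu$ can contribute to this component only if $\boldsymbol\mu\geq\boldsymbol\lambda$ on every side. By maximality, this forces $\boldsymbol\mu=\boldsymbol\lambda$.

Up to a common non-zero scalar, the webs with labeling $\boldsymbol\lambda$ contribute the tensors $\bigotimes_\triangle\widehat f_\triangle(v_1\otimes v_2\otimes v_3)$. By Lemma \ref{lem:top}, in each triangle the elements $\widehat f(v_1\otimes v_2\otimes v_3)$, for $f\in\cW(\lambda_1,\lambda_2,\lambda_3)$, are linearly independent. So their tensor products are independent, and the component is non-zero.
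\end{proof}

\begin{proof}[Proof of Theorem {\upshape\ref{thm:C}}]
Theorem \ref{thm:basis} gives the basis, and shows that (1) implies (2). Splitting maps commute, so $\tau$ factors through the splitting along any interior edge. Thus (2) implies (3). Every component of the split surface has boundary, so its stated skein algebra is a domain \cite[Section 1.7]{LY}. Thus (3) implies (4). Clearly (4) implies (5), and (5) implies (1) by Corollary \ref{cor:surfaces}.
\end{proof}

\begin{remark}
For the annulus cut into two triangles, each triangle has a side labeled $0$. One can then choose the local webs to be parallel arcs, and Theorem \ref{thm:basis} returns the monomials in $e_1,\dots,e_{n-1}$. In general, Littlewood--Richardson numbers count Knutson--Tao hives \cite{KT}. So the basis can be indexed by hives glued along the triangulation, as Fock--Goncharov duality predicts; compare \cite[Section 6]{CD}. However, our sets $\cW(\lambda_1,\lambda_2,\lambda_3)$ involve choices. We do not prove that they can be chosen canonically, or so that the interior hive coordinates appear as exponents of highest terms.
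\end{remark}

\end{document}
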